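\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\rv}{\boldsymbol{r}}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Tc}{\mathcal{T}}

\title{Fundamental Limits of Multi-Antenna Coded Caching with Dedicated Caches and Uncoded Prefetching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
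\maketitle

\begin{abstract}
With $N_0$ transmit antennas, the delay of coded caching is known to drop by a factor of $N_0$ when every cache is shared by at least $N_0$ users. This work treats the opposite case, in which every user has its own cache. We consider a fading broadcast channel with $G$ antennas per user, $N_0=LG$ transmit antennas, and uncoded placement of a fraction $\gamma$ of the library at each user. The delivery scheme is unrestricted.

With many users, the antennas divide the optimal single-antenna delay by $N_0/(1+\epsilon)$. We determine $\epsilon$ within a factor of $2-2/L$ for every $L$ and $\gamma$. It is quadratic in $L\gamma$ for small caches, whereas earlier interference alignment schemes lose a linear term. The delay itself is determined within a factor of $10/9$. When $N_0=2G$ it is determined exactly, both in the many-user limit and at evenly spaced cache sizes for any number of users. The scheme cancels the interference of each multicast message over the air, using corrections that are themselves multicast. For $L\geq3$ the exact delay remains open.
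\end{abstract}

\section{Introduction}\label{sec:intro}
Caches and transmit antennas each allow a broadcast network to serve several users at once. A basic question about cache-aided wireless networks is how these two gains combine.

\subsection{Coded Caching with Multiple Antennas}
In the shared-link model of Maddah-Ali and Niesen~\cite{MN}, each of $K$ users stores a fraction $\gamma$ of a library, and any set of requests is served with delay $K(1-\gamma)/(1+K\gamma)$ for integer $K\gamma$. This is optimal under uncoded placement~\cite{WTP,YMA}. As $K$ grows, the delay tends to
\begin{equation}\label{eq:T1}
T_1\triangleq\frac{1-\gamma}{\gamma}.
\end{equation}
With $N_0$ antennas, zero-forcing serves $K\gamma+N_0$ users at a time~\cite{SMK,NMA}, which is optimal among one-shot linear schemes with uncoded placement~\cite{LBE}. The delay still tends to $T_1$, so the antennas give no first-order gain. For users with $G$ antennas, the one-shot schemes of~\cite{NST} give $T_1/G$ in the same limit, however large $N_0$ is.

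\subsection{Multiplicative Gains}
Parrinello, \"Unsal and Elia~\cite{PUE} proved that $N_0$ antennas reduce the optimal delay by exactly a factor of $N_0$ when every occupied cache serves at least $N_0$ users. Their scheme zero-forces among users that share a cache, so it does not apply when each user has its own.

For that case, interference alignment also gives a multiplicative gain. The scheme of Hachem, Niesen and Diggavi~\cite{HND} has limiting delay
\begin{equation}\label{eq:HND}
\frac{T_1}{N_0}\big(1+(N_0-1)\gamma\big)
\end{equation}
for single-antenna users, and is shown there to be optimal within a factor of $13.5$. Xu, Tao and Liu~\cite{XTL} combine alignment with neutralization and prove a factor of $12$ when users outnumber antennas. In the many-user limit their delay is again~\eqref{eq:HND}. The converses in these two works allow some or all forms of coded placement. Lu and Jafar~\cite{LJ} study the underlying multicast problem without channel knowledge at the transmitter, and~\cite{CTXL} treats multi-antenna nodes in networks with three receivers.

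\paragraph*{Current work}
We keep the uncoded placement of~\cite{PUE}, drop the requirement that caches be shared, and ask how much of the $N_0$-fold reduction survives. The linear loss in~\eqref{eq:HND} turns out to be avoidable, while a quadratic loss is not. Our bounds coincide when the transmitter has twice as many antennas as each user, and are close otherwise.

Several ingredients are borrowed. Repeating symbols over a product of per-user channel states comes from blind interference alignment~\cite{GWJ}, and its multicast form is in~\cite{LJ}. Collecting such states from a fading process is ergodic alignment~\cite{NGJV}. The converse joins the averaging argument of~\cite{WTP,YMA} with the reconstruction of the input from $N_0$ outputs, as in~\cite{STS,XTL}.

The new step is the precoder~\eqref{eq:precoder}. It cancels every message for $s$ users at all of its unintended receivers, and adds up the cancelling signals inside transmissions for $s+1$ users. It is related in spirit to aligned neutralization~\cite{GJWJC} and to the higher-order messages of~\cite{MAT}.

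\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. A binomial coefficient $\binom{n}{k}$ is zero unless $0\leq k\leq n$. Logarithms are to base 2, and $\|\cdot\|$ is the Euclidean or the spectral norm. For a string $\sigma$, we obtain $\sigma[j\to b]$ by replacing its $j$th entry with $b$.

\subsection{Paper Outline}
Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states and discusses the results. The scheme and an example are in Section~\ref{sec:scheme}, and the converse is in Section~\ref{sec:converse}. Section~\ref{sec:conclusions} lists what remains open. The Appendix contains the noise analysis and the comparison of the bounds.

\section{System Model}\label{sec:model}
A transmitter with $N_0=LG$ antennas serves $K\geq L$ users with $G$ antennas each, where $L\geq2$ and $G\geq1$ are integers. It holds a library $\Wc=(W^1,\dots,W^N)$ of $N\geq K$ independent files, each of $F$ uniform bits. The case $G=1$ is the association profile $(1,\dots,1)$ of~\cite{PUE}.

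\paragraph{Cache placement phase}
User $k$ stores a subset $\Zc_k$ of at most $\gamma NF$ library bits. The subsets are chosen before the requests and the channels are known.

\paragraph{Content delivery}
User $k$ requests file $W^{d_k}$. In channel use $i\in[n]$ it receives
\begin{equation}
\yv_k(i)=\Hm_k(i)\xv(i)+\wv_k(i).
\end{equation}
The entries of $\Hm_k(i)\in\C^{G\times N_0}$ and of the noise $\wv_k(i)$ are $\mathcal{CN}(0,1)$, independent across antennas, users and time. The input has average power at most $P$. All nodes know the requests and the current and past channel matrices. The encoder and the decoders are arbitrary. The converse also holds if the transmitter knows the future channels.

\paragraph{Performance measure}
Let $R(P)$ be the supremum of the ratios $F/n$ at which every request vector can be served with error probability tending to zero as $n\to\infty$. The optimal delay is
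\begin{equation}
T^*_K(\gamma)\triangleq\limsup_{P\to\infty}\frac{\log P}{R(P)} .
\end{equation}
It is non-increasing in $\gamma$. None of our bounds depends on $N$.

\section{Main Results}\label{sec:results}

\subsection{Networks with Many Users}
The first theorem measures the optimal delay against the ideal value $T_1/N_0$.

\begin{theorem}\label{thm:many}
For $0<\gamma<1$, let
\begin{equation}\label{eq:eps}
\epsilon_-=(1-\gamma)^L-1+L\gamma,\qquad
\epsilon_+=\frac{(L-1)^2\gamma^2}{1+(L-2)\gamma}.
\end{equation}
As $K\to\infty$,
\begin{equation}\label{eq:many}
\frac{T_1}{N_0}(1+\epsilon_-)-o(1)\leq T^*_K(\gamma)\leq\frac{T_1}{N_0}(1+\epsilon_+)+o(1).
\end{equation}
For all $L$ and $\gamma$, the two sides satisfy
\begin{equation}\label{eq:gaps}
\epsilon_+\leq\Big(2-\frac2L\Big)\epsilon_-,\qquad
\frac{1+\epsilon_+}{1+\epsilon_-}\leq\frac{10}{9}.
\end{equation}
\end{theorem}
\noindent\emph{Proof.} Appendix Section~\ref{app:many} derives this from Theorems~\ref{thm:converse} and~\ref{thm:finite} below.

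For $L=2$ we have $\epsilon_-=\epsilon_+=\gamma^2$, which gives the following.

\begin{corollary}\label{cor:many2}
If $N_0=2G$, then for every $G$ and $0<\gamma<1$,
\begin{equation}
\lim_{K\to\infty}T^*_K(\gamma)=\frac{(1-\gamma)(1+\gamma^2)}{2G\gamma}.
\end{equation}
\end{corollary}

\subsection{Networks with Any Number of Users}
\begin{theorem}\label{thm:converse}
Let $\bar c$ be the piecewise linear interpolation of
\begin{equation}\label{eq:c}
c(i)=1-\frac iK+\frac{\binom{K-L}{i+1}}{L\binom Ki},\qquad i=0,\dots,K.
\end{equation}
Then $T^*_K(\gamma)\geq\bar c(K\gamma)/G$ for all $\gamma\in[0,1]$.
\end{theorem}
\noindent\emph{Proof.} See Section~\ref{sec:converse}.

The scheme has one parameter $s\in[K-1]$. Put $Q=L-1$ and
\begin{align}
\Phi&=L\Big[Q\tbinom{K}{s-1}+\tbinom Ks\Big], & J&=\tbinom{K-1}{s+1},\notag\\
U&=L\Big[Q\tbinom{K-1}{s-1}+\tbinom{K-1}{s}\Big], & J_0&=Q\tbinom{K-L}{s}+\tbinom{K-L}{s+1}.\label{eq:params}
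\end{align}
In suitable units, $\Phi$ is the file size, $U$ is the part that a user lacks, and $J$ is the interference that a user sees. The cache size is $\gamma_s\triangleq1-U/\Phi$, and it satisfies $s-1\leq K\gamma_s\leq s$.

\begin{theorem}\label{thm:finite}
For every $s\in[K-1]$,
\begin{equation}\label{eq:finite}
\frac{U+J_0}{G\Phi}\leq T^*_K(\gamma_s)\leq\frac{U+J}{G\Phi}.
\end{equation}
For all $K$, $L$ and $G$, the ratio of the two bounds is at most $\frac{10}{9}\big(1+\frac1s\big)$.
\end{theorem}
\noindent\emph{Proof.} The upper bound is proved in Section~\ref{sec:scheme} and the lower bound in Section~\ref{sec:convpoints}. The ratio is bounded in Appendix Section~\ref{app:ratio}.

For $L=2$, Pascal's rule gives $J_0=J$, $U=2\binom Ks$ and $\Phi=2\binom{K+1}{s}$. This yields an exact result.

\begin{corollary}\label{cor:finite2}
If $N_0=2G$, then for every $G$, every $K\geq2$ and every $s\in[K-1]$, the optimal delay at $\gamma=s/(K+1)$ is
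\begin{equation}
T^*_K(\gamma)=\frac{1-\gamma}{G}\Big(1+\frac{(K-s)(K-s-1)}{2K(s+1)}\Big).
\end{equation}
\end{corollary}

\begin{remark}
These are high-SNR statements. The scheme needs full channel knowledge and codes over many fading states. Its block length is exponential in $K$ and grows with $P$.
\end{remark}

\subsection{Interpretation of Results}
\subsubsection{How much of the $N_0$-fold reduction survives}
By~\eqref{eq:gaps}, the loss relative to $T_1/N_0$ is of order $(L\gamma)^2$ whenever $L\gamma\leq1$. In~\eqref{eq:HND} it is of order $L\gamma$. Table~\ref{tab:gain} gives some values. For $L=3$ the two sides of~\eqref{eq:many} differ by the factor
\[
1+\frac{\gamma^2(1-\gamma)^2}{(1+\gamma)(1+3\gamma^2-\gamma^3)},
\]
whose maximum is about $1.029$.

\begin{table}[t]
\centering
\caption{Delay reduction relative to one antenna, for $G=1$ and $K\to\infty$.}
\label{tab:gain}
\begin{tabular}{cc|cccc}
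$N_0$ & $\gamma$ & one-shot & \cite{HND,XTL} & this work & converse\\ \hline
3 & 0.10 & 1 & 2.50 & 2.89 & 2.92\\
8 & 0.05 & 1 & 5.93 & 7.31 & 7.52\\
16 & 0.02 & 1 & 12.31 & 14.95 & 15.33
\end{tabular}
\end{table}

\subsubsection{Shared versus dedicated caches}
Let $G=1$, and let groups of $N_0$ users store identical content. By~\cite{PUE} the optimal delay is then $K(1-\gamma)/(N_0+K\gamma)$, which tends to $T_1$. Theorem~\ref{thm:many} shows that distinct cache contents are better by a factor of at least $N_0/(1+\epsilon_+)$. In a fading channel with many users, the cost of sharing caches is therefore close to a factor of $N_0$ when $N_0\gamma$ is small.

\subsubsection{Where the remaining gap lies}
Put $y=\gamma/(1-\gamma)$, and write a limiting delay as $\frac{1-\gamma}{G}(1+1/\rho)$. Here $\rho$ is the ratio of desired to interfering dimensions at a user. The converse allows
\[
\rho=Ly(1+y)^{L-1}=Ly\Big(1+(L-1)y+\tbinom{L-1}{2}y^2+\cdots\Big).
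\]
Alignment alone, as in~\eqref{eq:HND}, achieves the first term. Our scheme achieves exactly the first two, and for $L=2$ there are no others.

\section{Coded Caching Scheme}\label{sec:scheme}
We describe the scheme on a noiseless channel in which each user has $L$ channel states and all combinations of states are available. Appendix Section~\ref{app:fading} transfers it to the fading channel at no cost in delay.

\subsection{Description of the General Scheme}
\subsubsection{Cache Placement Phase}
We combine the placements of~\cite{MN} for two neighboring parameters. Each file is split into subfiles $W^m_\Tc$, one for each $\Tc\subseteq[K]$ with $|\Tc|\in\{s-1,s\}$. Subfile $W^m_\Tc$ has $LQ^{s-|\Tc|}F/\Phi$ bits and is stored by the users in $\Tc$. By~\eqref{eq:params}, the sizes add up to $F$ and each user lacks a fraction $U/\Phi$ of every file. The cache size is thus $\gamma_s$.

\subsubsection{Delivery Phase}
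It suffices to deliver, to each set $S$ of $s$ or $s+1$ users, the message
\begin{equation}\label{eq:xor}
\bigoplus_{k\in S}W^{d_k}_{S\setminus\{k\}},\qquad\text{of }\ \frac{LQ^{s+1-|S|}F}{\Phi}\ \text{ bits}.
\end{equation}

\paragraph*{Channel states}
Suppose that user $k$ has channel matrices $\Hm_{k,1},\dots,\Hm_{k,L}$, and that stacking them gives an invertible $N_0\times N_0$ matrix $\Mm_k$. In state $a\in[L]^K$, user $k$ sees $\Hm_{k,a_k}$. Let $\mathbf E_b$ be the coordinate projection onto the $b$th block of $G$ entries, and put $\Pm_{k,b}=\Mm_k^{-1}\mathbf E_b\Mm_k$. Then
\begin{equation}\label{eq:proj}
\Hm_{k,b}\Pm_{k,b'}=\begin{cases}\Hm_{k,b}&\text{if }b=b',\\ \mathbf 0&\text{otherwise.}\end{cases}
\end{equation}

\paragraph*{Patterns}
A \emph{pattern} is a string $\sigma\in([Q]\cup\{*\})^K$, and $S(\sigma)$ is the set of its starred positions. The pattern \emph{covers} a state $a$ if $\sigma_k\in\{a_k,*\}$ for all $k$. Note that $a_k=L$ is covered only by a star.

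Each pattern with $s$ or $s+1$ stars carries a vector $\vv_\sigma\in\C^{N_0}$ of symbols from the message for $S(\sigma)$. A set $S$ has $Q^{K-|S|}$ patterns.

\paragraph*{Transmission}
Put $\xiv_\sigma=\vv_\sigma$ if $\sigma$ has $s$ stars, and
\begin{equation}\label{eq:precoder}
\xiv_\sigma=\vv_\sigma-\sum_{j\in S(\sigma)}\sum_{b=1}^{Q}\Pm_{j,b}\,\vv_{\sigma[j\to b]}
\end{equation}
if $\sigma$ has $s+1$ stars. For all other patterns, put $\xiv_\sigma=\mathbf 0$. The input assigned to state $a$ is
\begin{equation}\label{eq:input}
\xv(a)=\sum_{\sigma\text{ covers }a}\xiv_\sigma .
\end{equation}
In~\eqref{eq:precoder}, the term with index $j$ cancels interference at user $j$. Every other user in $S(\sigma)$ wants the symbols in that term, and will be able to subtract it.

\paragraph*{Decoding}
Let $\yv_k(a)=\Hm_{k,a_k}\xv(a)$ be the noiseless output of user $k$.

\begin{lemma}\label{lem:decode}
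Let $n_0=Q^{K-1-s}(U+J)$. For each $k$ there is an $n_0$-dimensional space $\mathcal Y_k$ of functions on $[L]^K$, independent of the channel matrices, that contains every entry of $\yv_k(\cdot)$. From $\yv_k(\cdot)$, user $k$ recovers by linear operations every $\vv_\sigma$ with $k\in S(\sigma)$.
\end{lemma}
\begin{proof}
Write states as $(b,a')$ and patterns as $(\sigma_k,\tau)$, with the entry of user $k$ first. Set $\xiv_{(L,\tau)}=\mathbf 0$. Then~\eqref{eq:input} gives
\begin{align}
\yv_k(b,a')&=\sum_{\tau\text{ covers }a'}\zv_{b,\tau},\label{eq:expand}\\
\zv_{b,\tau}&\triangleq\Hm_{k,b}\big(\xiv_{(*,\tau)}+\xiv_{(b,\tau)}\big).\notag
\end{align}
The indicators of $1,\dots,Q$ and the constant function form a basis of the functions on $[L]$. Their tensor products are the functions $a'\mapsto 1\{\tau\text{ covers }a'\}$, which are therefore linearly independent. Hence $\yv_k(\cdot)$ determines all the $\zv_{b,\tau}$. We evaluate these according to the number of stars of $\tau$.

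\emph{Case 1: $s-1$ stars.} Here $\xiv_{(b,\tau)}=\mathbf 0$, so $\zv_{b,\tau}=\Hm_{k,b}\vv_{(*,\tau)}$ for all $b\in[L]$. Inverting $\Mm_k$ gives $\vv_{(*,\tau)}$. User $k$ now has all of its vectors with $s$ stars.

\emph{Case 2: $s$ stars.} Separating the term $j=k$ in~\eqref{eq:precoder} gives
\begin{align*}
\xiv_{(*,\tau)}&=\vv_{(*,\tau)}-\rv_\tau-\sum_{b'=1}^{Q}\Pm_{k,b'}\vv_{(b',\tau)},\\
\rv_\tau&\triangleq\sum_{j\in S(\tau)}\sum_{b'=1}^{Q}\Pm_{j,b'}\vv_{(*,\tau[j\to b'])}.
\end{align*}
Multiply by $\Hm_{k,b}$ and use~\eqref{eq:proj}. For $b\leq Q$, the sum of projections $\Pm_{k,b'}$ contributes $-\Hm_{k,b}\vv_{(b,\tau)}$, which cancels $\Hm_{k,b}\xiv_{(b,\tau)}$. For $b=L$ both terms vanish. Thus
\begin{equation}\label{eq:cancel}
\zv_{b,\tau}=\Hm_{k,b}\big(\vv_{(*,\tau)}-\rv_\tau\big)\quad\text{for all }b\in[L].
\end{equation}
The vectors in $\rv_\tau$ were found in Case 1, so user $k$ obtains $\vv_{(*,\tau)}$. It now has all of its vectors with $s+1$ stars.

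\emph{Case 3: $s+1$ stars.} Here $\xiv_{(*,\tau)}=\mathbf 0$, so $\zv_{L,\tau}=\mathbf 0$. The $Q$ remaining vectors $\zv_{b,\tau}$ are interference.

For every other $\tau$, all $\zv_{b,\tau}$ vanish. The number of pairs $(b,\tau)$ that can contribute to~\eqref{eq:expand} is therefore
\[
L\tbinom{K-1}{s-1}Q^{K-s}+L\tbinom{K-1}{s}Q^{K-1-s}+\tbinom{K-1}{s+1}Q^{K-1-s},
\]
which equals $n_0$. Let $\mathcal Y_k$ be the span of the corresponding $n_0$ basis functions.
\end{proof}

\subsubsection{Removing the Redundant Channel Uses}
Sending~\eqref{eq:input} directly takes $L^K$ channel uses. Each user needs only $n_0$ of them, but different users need different ones. We reach $n_0$ by coding across several copies of the scheme.

Identify $[L]$ with $\mathbb Z_L$, and take one copy for each $\delta\in\mathbb Z_L^K$, with its own data. Copy $\delta$ is built from the relabeled matrices $\Hm_{k,b+\delta_k}$, so its input $\xv^\delta(a)$ is meant for state $a+\delta$. A \emph{frame} consists of $n_0$ channel uses in each state $\alpha\in\mathbb Z_L^K$. In the $i$th of these, the transmitter sends
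\begin{equation}\label{eq:mix}
\sum_{\delta}\Gamma_{\alpha,i,\delta}\;\xv^\delta(\alpha-\delta),
\end{equation}
where the $\Gamma_{\alpha,i,\delta}$ are scalars.

\begin{lemma}\label{lem:mix}
The scalars $\Gamma_{\alpha,i,\delta}$ can be chosen, independently of the channel matrices, so that every user $k$ recovers the outputs $\yv_k^\delta(\cdot)$ of all copies from one frame.
\end{lemma}
\begin{proof}
All terms of~\eqref{eq:mix} pass through the same matrix $\Hm_{k,\alpha_k}$, so user $k$ receives $\sum_\delta\Gamma_{\alpha,i,\delta}\,\yv_k^\delta(\alpha-\delta)$. For each receive antenna, this is a linear map from $L^K$ copies of $\mathcal Y_k$ to $\C^{L^Kn_0}$. The two spaces have equal dimension. The determinant $D_k$ of the map is a polynomial in $\Gamma$ that does not involve the channel matrices.

Since $\dim\mathcal Y_k=n_0$, there are states $a^1,\dots,a^{n_0}$ whose values determine every function in $\mathcal Y_k$. Take $\Gamma_{\alpha,i,\delta}=1$ if $\alpha-\delta=a^i$, and $0$ otherwise. User $k$ then receives $\yv_k^\delta(a^i)$ for all $\delta$ and $i$, so $D_k\neq0$ at this point. Hence $\prod_kD_k$ is a nonzero polynomial, and any $\Gamma$ at which it does not vanish will do.
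\end{proof}

\subsection{Calculation of Delay}
A frame lasts $L^Kn_0$ channel uses and delivers $L^KQ^{K-|S|}N_0$ symbols to each set $S$ of size $s$ or $s+1$. This amounts to
\begin{equation}\label{eq:rate}
\frac{N_0Q^{s+1-|S|}}{U+J}
\end{equation}
symbols per channel use. By Appendix Section~\ref{app:fading}, an arbitrarily large fraction of the fading channel uses can be arranged into frames, with $(1-o(1))\log P$ reliable bits per symbol. Dividing the message size in~\eqref{eq:xor} by~\eqref{eq:rate} shows that all messages are delivered with delay
\[
\frac{L(U+J)}{N_0\Phi}=\frac{U+J}{G\Phi}.
\]
This proves the upper bound in~\eqref{eq:finite}.\qed

\subsection{Scheme Example: $K=6$, $N_0=3$, $G=1$ and $s=1$}
Here $Q=2$, $\Phi=24$, $U=21$, $J=10$ and $J_0=9$, so $\gamma_1=1/8$. A quarter of each file is not cached, and each user stores a different eighth. There are messages for single users and for pairs.

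Consider user 1 and $\tau={*}1111$. The vectors $\vv_{1{*}1111}$ and $\vv_{2{*}1111}$ are meant for user 2 alone and would interfere at user 1. The pattern ${**}1111$ carries
\[
\vv_{{**}1111}-\sum_{b=1}^2\Pm_{1,b}\vv_{b{*}1111}-\sum_{b=1}^2\Pm_{2,b}\vv_{{*}b1111}.
\]
At user 1, the first sum cancels that interference over the air, and the second sum contains only symbols that user 1 has already decoded. At user 2 the two sums exchange roles. One transmission thus protects both users and still carries their common vector $\vv_{{**}1111}$.

The three cases of Lemma~\ref{lem:decode} occupy $96$, $240$ and $160$ dimensions, so $n_0=496=16\cdot31$. Theorem~\ref{thm:finite} gives
\[
\frac{30}{24}\leq T_6^*(1/8)\leq\frac{31}{24}.
\]
For comparison, the one-shot scheme of~\cite{SMK} with memory sharing has delay $34.5/24$.

\section{Information Theoretic Converse}\label{sec:converse}
We first prove Theorem~\ref{thm:converse}. The idea is that the outputs of $L$ users must carry their own files, and must also reveal enough about the input to serve all other users.

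\paragraph*{A bound for one request vector}
Fix distinct requests and an ordering of the users, and number the users in that order. Write $W_k=W^{d_k}$. Let $Y_k$ be the output sequence of user $k$ and let $\Hc$ be the collection of all channel matrices. Put $B=(\Zc_{[L]},W_{[L]},\Hc)$. The constants in the $O(n)$ terms below do not depend on $P$.

The Gaussian entropy bound, the inequality $1+uv\leq(1+u)(1+v)$ and Jensen's inequality give $h(Y_k|\Hc)\leq nG\log(1+P)+O(n)$. For $k\leq L$, Fano's inequality then yields
\begin{align*}
H(W_k|\Zc_k)&\leq I(W_k;Y_k|\Zc_k,\Hc)+o(n)\\
&\leq nG\log(1+P)-h(Y_k|B)+O(n).
\end{align*}
Moreover, $\sum_{k\leq L}h(Y_k|B)\geq h(Y_{[L]}|B)\geq I(\Wc;Y_{[L]}|B)$, because the noise has positive differential entropy. Summing over $k\leq L$ gives
\begin{multline}\label{eq:first}
\sum_{k=1}^LH(W_k|\Zc_k)+I(\Wc;Y_{[L]}|B)\\ \leq nN_0\log(1+P)+O(n).
\end{multline}

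Let $\Am$ be the square matrix obtained by stacking the channels of the first $L$ users in one channel use, and let $\Am'$ stack the others. Subtracting $\Am'\Am^{-1}$ times the outputs of the first $L$ users from the other outputs leaves only noise. Hence
\begin{multline}\label{eq:rest}
I(\Wc;Y_{[K]}|B)-I(\Wc;Y_{[L]}|B)\\
\leq n\,\E\log\frac{\det(\Am^\dagger\Am+\Am'^\dagger\Am')}{\det(\Am^\dagger\Am)}=O(n),
\end{multline}
since Wishart log-determinants have finite means.

Now apply the chain rule to $\Zc_{L+1},W_{L+1},\dots,\Zc_K,W_K$, and drop the terms that belong to the caches. By Fano's inequality,
\begin{equation}\label{eq:chain}
I(\Wc;Y_{[K]}|B)\geq\sum_{k>L}H(W_k|\Zc_{[k]},W_{[k-1]})-o(n).
\end{equation}
Combining \eqref{eq:first}, \eqref{eq:rest} and \eqref{eq:chain}, we get
\begin{multline}\label{eq:one}
\sum_{k\leq L}H(W_k|\Zc_k)+\sum_{k>L}H(W_k|\Zc_{[k]},W_{[k-1]})\\ \leq nN_0\log(1+P)+O(n).
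\end{multline}

\paragraph*{Averaging}
Under uncoded placement, each entropy in~\eqref{eq:one} counts the bits of $W_k$ that are missing from the caches in its condition. Let $x_i$ be the fraction of library bits stored by exactly $i$ users, so that $\sum_ix_i=1$ and $\sum_iix_i\leq K\gamma$. Under a uniformly random ordering, such a bit is missing from the first $r$ caches with probability
\[
p_r(i)=\frac{\binom{K-r}{i}}{\binom Ki}=\frac{\binom{K-i}{r}}{\binom Kr}.
\]
Average~\eqref{eq:one} over all orderings and all distinct requests. Since $\sum_{r>L}\binom{K-r}{i}=\binom{K-L}{i+1}$, its left side becomes
\[
F\sum_ix_i\Big(Lp_1(i)+\sum_{r>L}p_r(i)\Big)=FL\sum_ix_i\,c(i).
\]
The second formula for $p_r$ shows that it is convex and non-increasing in $i$. The same therefore holds for $c$, and Jensen's inequality gives $\sum_ix_ic(i)\geq\bar c(K\gamma)$. Thus
\[
R(P)\,L\,\bar c(K\gamma)\leq N_0\log(1+P)+O(1).
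\]
Letting $P\to\infty$ proves Theorem~\ref{thm:converse}.\qed

\subsection{The Lower Bound in Theorem~\ref{thm:finite}}\label{sec:convpoints}
The number $K\gamma_s$ is the mean of $s-1$ and $s$ with weights $LQ\binom{K}{s-1}/\Phi$ and $L\binom Ks/\Phi$. The function $\bar c$ is linear on $[s-1,s]$, and $\binom Ki(1-i/K)=\binom{K-1}{i}$. Hence
\[
\bar c(K\gamma_s)=\frac{LQ\binom{K}{s-1}c(s-1)+L\binom Ksc(s)}{\Phi}=\frac{U+J_0}{\Phi}.
\]
Theorem~\ref{thm:converse} now gives the lower bound in~\eqref{eq:finite}.\qed

\section{Conclusions}\label{sec:conclusions}
In a fading channel with many users and small caches, nearly all of the $N_0$-fold reduction of~\cite{PUE} is available without sharing caches. The unavoidable loss is quadratic in $L\gamma$, and it is known exactly when $N_0=2G$.

We have not determined the exact delay for $L\geq3$. A natural next step is to cancel the interference in Case 3 of Lemma~\ref{lem:decode} with a further level of corrections. Two users would then ask for the products of their projections $\Pm_{j,b}$ and $\Pm_{j',b'}$ in opposite orders, and these projections do not commute. This explains why our construction stops after two levels, but it does not prove that the converse is loose. Coded placement, and caches shared by more than one but fewer than $N_0$ non-cooperating users, are also not covered here.

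\section{Appendix}

\subsection{From Product States to the Fading Channel}\label{app:fading}
\paragraph*{Assigning states}
Let $\Sigma$ be the $N_0\times N_0$ matrix that shifts columns cyclically by $G$ places, so that $\Sigma^L=\mathbf I$. For $\Am\in\C^{G\times N_0}$, let $\Mm(\Am)$ stack $\Am\Sigma,\dots,\Am\Sigma^L$. Its determinant is a nonzero polynomial in $\Am$, as $\Am=[\mathbf I\ \mathbf 0]$ shows. Given $\eta>0$, we can therefore choose $\beta$ such that
\[
\mathcal G=\{\Am:\ \|\Am\|\leq\beta,\ \|\Mm(\Am)^{-1}\|\leq\beta\}
\]
has probability at least $1-\eta$. The map $\Am\mapsto\Am\Sigma$ preserves $\mathcal G$ and the fading law, and each of its orbits in $\mathcal G$ has $L$ elements.

Take the lexicographically first element of each orbit. Partition the resulting bounded set into finitely many Borel cells $\mathcal C_\theta$ of diameter at most $P^{-1/2}$, and pick $\Am_\theta\in\mathcal C_\theta$. The sets $\mathcal C_\theta\Sigma^b$, $b\in[L]$, partition $\mathcal G$, and their probabilities do not depend on $b$.

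A channel use has \emph{class} $(\theta_1,\dots,\theta_K)$ and \emph{state} $\alpha$ if $\Hm_k\in\mathcal C_{\theta_k}\Sigma^{\alpha_k}$ for all $k$. It has a class with probability at least $(1-\eta)^K$. Given the class, the state is uniform on $[L]^K$.

For a class of probability $q$, prepare $\lfloor(1-\eta)nq/(L^Kn_0)\rfloor$ frames, using the matrices $\Hm_{k,b}=\Am_{\theta_k}\Sigma^b$. In each channel use, send the next prepared vector for the current class and state, if there is one. This needs only causal channel knowledge. For fixed $P$, the law of large numbers shows that all frames are completed with probability tending to one as $n\to\infty$. They occupy at least $(1-\eta)^{K+1}n-o(n)$ channel uses.

\paragraph*{Noise}
The precoder and the decoders of Section~\ref{sec:scheme} are linear maps. Their norms are bounded by a constant that depends on $K,L,G,\beta$ and $\Gamma$, but not on $P$ or on the class.

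Draw the data symbols from a square QAM constellation with spacing $\log P$ and peak amplitude $\kappa\sqrt P$, where the constant $\kappa$ is small enough that $\|\xv\|^2\leq P$. Each symbol carries $(1-o(1))\log P$ bits. The true channel differs from its representative by at most $P^{-1/2}$, which changes each received vector by at most $1$. Each decoded symbol is therefore within $C(1+\nu)$ of the true one, where $\nu$ is the norm of all the noise in the frame and $C$ does not depend on $P$.

Call a frame bad if $C(1+\nu)\geq\frac12\log P$. All other frames are decoded correctly by all users. Frames are bad independently, with a probability $p_e$ that tends to zero as $P\to\infty$. Protect each message~\eqref{eq:xor} by an outer code of relative distance $4p_e$, with one code symbol per frame. By the Gilbert--Varshamov bound, its rate can be taken to be $1-4p_e-h_2(4p_e)-o(1)$, where $h_2$ is the binary entropy. The code corrects all bad frames with probability tending to one.

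Letting $n\to\infty$, then $P\to\infty$, and then $\eta\to0$ gives the rates~\eqref{eq:rate}.\qed

\subsection{The Ratio of the Bounds in Theorem~\ref{thm:finite}}\label{app:ratio}
\begin{lemma}\label{lem:scalar}
For all $w\geq0$, $\;w+\frac1{1+w}\leq\frac{10}9(w+e^{-w})$.
\end{lemma}
\begin{proof}
With $\psi(w)=(1+w)e^{-w}$, the claim is $w+w^2+10\psi(w)\geq9$. On $[0,1]$ the function $\psi$ is concave, so its chord gives $\psi(w)\geq1-0.27w$. The left side is then at least $w^2-1.7w+10>9$. On $[1,\infty)$ the function $\psi$ is convex, so its tangent at $1$ gives $\psi(w)\geq(3-w)/e$. The left side is then at least $30/e-(10/e-1)^2/4>9$.
\end{proof}

If $s=K-1$, then $J=J_0=0$ and the bounds agree. Otherwise, \eqref{eq:params} gives
\begin{equation}\label{eq:UJ}
\frac UJ=\frac{L(s+1)}{K-1-s}\Big(1+\frac{Qs}{K-s}\Big).
\end{equation}
If $K-s<L$, this is at least $(s+1)^2$, so the ratio of the bounds is at most $1+(s+1)^{-2}$.

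Suppose now that $K-s\geq L$. Put $p=Q/(K-1-s)\leq1$ and $w=sp$. The assumption implies $L/(K-s)\geq p$, so~\eqref{eq:UJ} gives
\begin{equation}\label{eq:UJlow}
U/J\geq(w+p)(1+w).
\end{equation}
Draw $s+1$ of $K-1$ objects without replacement, where $Q$ of the objects are marked. Then $J_0/J$ is the probability that at most one marked object is drawn. Each draw is marked with conditional probability at most $p$. Comparison with the binomial law gives
\begin{equation}\label{eq:J0low}
1\geq J_0/J\geq(1-p)^s(1+w).
\end{equation}
Since $J_0\leq J$, the ratio $(U+J)/(U+J_0)$ is non-increasing in $U$. From \eqref{eq:UJlow} and \eqref{eq:J0low},
\[
\frac{U+J}{U+J_0}\leq\frac{w+p+\frac1{1+w}}{D},\qquad D\triangleq w+p+(1-p)^s .
\]
Bernoulli's inequality gives $D\geq1$. Since $(1-p)e^p\geq1-p^2$, it also gives
\[
(1-p)^s\geq e^{-w}(1-sp^2)=e^{-w}-\frac{w^2e^{-w}}s\geq e^{-w}-\frac1s .
\]
By Lemma~\ref{lem:scalar}, the numerator is thus at most
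\[
\tfrac{10}9(w+p+e^{-w})\leq\tfrac{10}9\big(D+\tfrac1s\big)\leq\tfrac{10}9\big(1+\tfrac1s\big)D .
\]
This proves the bound on the ratio.\qed

\subsection{Proof of Theorem~\ref{thm:many}}\label{app:many}
If $i/K\to\gamma$, then
\[
\frac{\binom{K-L}{i+1}}{\binom Ki}=\frac{K-i}{i+1}\cdot\frac{\binom{K-i-1}{L}}{\binom KL}\longrightarrow T_1(1-\gamma)^L .
\]
Hence $c(i)/G\to\frac{T_1}{N_0}\big(L\gamma+(1-\gamma)^L\big)$, and Theorem~\ref{thm:converse} gives the lower bound in~\eqref{eq:many}.

For the upper bound, take $s=\lfloor K\gamma\rfloor$. Then $\gamma_s\leq\gamma$, so $T^*_K(\gamma)\leq T^*_K(\gamma_s)$. We have $U/\Phi\to1-\gamma$. By~\eqref{eq:UJ}, $U/J\to Ly(1+Qy)$ with $y=\gamma/(1-\gamma)$. Therefore
\[
\frac{U+J}{G\Phi}\to\frac{T_1}{N_0}\Big(L\gamma+\frac{(1-\gamma)^2}{1+(L-2)\gamma}\Big)=\frac{T_1}{N_0}(1+\epsilon_+).
\]

The two bounds in~\eqref{eq:finite} thus converge to the two sides of~\eqref{eq:many}. Since $s\to\infty$, Theorem~\ref{thm:finite} gives the second inequality in~\eqref{eq:gaps}.

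For the first inequality, note that $(1-\gamma)^{-i}=(1+y)^i\geq1+iy$. It follows that
\begin{align*}
\epsilon_-&=\gamma\sum_{i=1}^{L-1}\big(1-(1-\gamma)^i\big)\geq\gamma\sum_{i=1}^{L-1}\frac{i\gamma}{1+(i-1)\gamma}\\
&\geq\frac{\binom L2\gamma^2}{1+(L-2)\gamma}=\frac{L}{2(L-1)}\,\epsilon_+ .
\end{align*}
This completes the proof.\qed

\end{document}
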